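\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered,noline,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\linespace}{\vspace{1em}}

\title{Simple Girth Approximations in the CONGEST Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chechik, Lifshitz and Mukhtar (2026) proved that the girth of a CONGEST network with $n$ nodes and hop-diameter $D$ can be approximated, with high probability, within a factor of:
\begin{enumerate}[label=(\arabic*)]
\item $f$ in $\tO(n^{1/f}+D)$ rounds, if the network is unweighted and undirected;
\item $2k-1+o(1)$ in $\tO(n^{(k+1)/(2k+1)}+D)$ rounds, if it is weighted and undirected;
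\item $2$ in $\tO(n^{2/3}+D)$ rounds, if it is directed ($2+\eps$ if it is also weighted).
\end{enumerate}
We obtain all three bounds by simpler algorithms with short, self-contained proofs. The first algorithm only grows BFS forests from random roots, and its analysis is one application of the pigeonhole principle. The second reads the weight of a long cycle off a distance in a random double cover. The third needs no congestion estimates and no layers processed in reverse: a hitting argument controls congestion in a single forward loop. We also give a short direct proof of the accompanying $\tilde\Omega(n^{k/(2k-1)})$ lower bound.
\end{abstract}

\section{Introduction}

The girth of a network is the least weight of a cycle in it. Computing it exactly by a distributed algorithm is expensive, and recent work has shown how much time an approximation can save. The purpose of this paper is to prove the resulting bounds with as little machinery as possible.

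We work in the CONGEST model \cite{Peleg}. The $n$ vertices of a connected graph operate in synchronous rounds, and in one round each edge carries $O(\log n)$ bits each way, whatever its weight or orientation. A vertex starts with a unique identifier and a description of its incident edges, and must end with the estimate. We write $D$ for the hop-diameter. An event holds \emph{with high probability} (w.h.p.) if its failure probability can be made smaller than any fixed inverse polynomial in $n$. We begin with what is known.

\subparagraph{Unweighted Networks} In the undirected case, $O(n)$ rounds suffice for the exact girth \cite{HW}, and every constant ratio below $2$ needs $\tilde\Omega(\sqrt n)$ rounds \cite{FHW}. Manoharan and Ramachandran \cite{MR} reached ratio $2$ in $\tO(\sqrt n+D)$ rounds for undirected networks and in $\tO(n^{4/5}+D)$ rounds for directed ones.

\subparagraph{Weighted Networks} The same paper gives ratio $2+\eps$ in $\tO(n^{2/3}+D)$ rounds (undirected) and $\tO(n^{4/5}+D)$ rounds (directed). It also shows that every constant ratio needs $\tilde\Omega(\sqrt n)$ rounds once weights or directions are present.

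\linespace
Chechik, Lifshitz and Mukhtar \cite{CLM} extended and improved these results as follows.

\begin{theorem}[\cite{CLM}]\label{thm:main}
Fix integers $f\ge1$ and $k\ge2$, and a constant $\eps>0$. With high probability, the girth can be approximated within a factor of
\begin{enumerate}[label=(\arabic*)]
\item $f$ in unweighted undirected networks, in $\tO(n^{1/f}+D)$ rounds;
\item $2k-1+o(1)$ in weighted undirected networks, in $\tO(n^{(k+1)/(2k+1)}+D)$ rounds;
\item $2$ in unweighted and $2+\eps$ in weighted directed networks, in $\tO(n^{2/3}+D)$ rounds.
\end{enumerate}
In the other direction:
\begin{enumerate}[label=(\arabic*),start=4]
\item Let $k\ge3$, and suppose that for all large $a$ some bipartite graph has $a$ vertices, $\Omega(a^{k/(k-1)})$ edges and girth at least $2k$. Then ratio $k-\eps$ needs $\tilde\Omega(n^{k/(2k-1)})$ rounds, both in unweighted directed and in weighted undirected networks with $D=O(\log n)$.
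\end{enumerate}
\end{theorem}

The hypothesis in (4) is the Erd\H{o}s--Simonovits conjecture in the form used in \cite{CLM}. For $k\in\{3,4,6\}$ it is satisfied by the incidence graphs of projective planes, generalized quadrangles and generalized hexagons (see \cite{Benson}), padded with isolated vertices.

\subparagraph{Related Work} Independently, Chang et al.\ \cite{Chang} proved (4), and also (2) with the ratio $k+1$, which is better when $k>2$. We do not reprove that improvement. They repeatedly cluster the graph by exponential shifts \cite{MPX} tuned to a guess of the girth, and look for a cycle inside a cluster. This gives ratio $k+1$ from $\tO(n^{1/k})$ clusterings, and their implementation relies on approximate shortest-path algorithms and a robustness analysis. Their work and \cite{CLM} are the closest to ours.

\linespace
We prove Theorem~\ref{thm:main} in full, without optimizing logarithmic factors. Beyond broadcasting and the Chernoff bound, we quote only two classical results: the size of the greedy spanner for (2), and the hardness of Set Disjointness for (4).

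\subparagraph{Unweighted Undirected Networks} The proof in \cite{CLM} builds overlapping partial BFS trees with the source-detection algorithm of \cite{LPP}. It bounds from both sides how the samples meet the neighborhoods of all vertices, and then inducts over the sampling levels. We need none of these steps. As in \cite{Chang}, we try to catch the cycle in one cluster, but our clusters are the trees of an ordinary BFS forest. There are no shifts and no guess of the girth, and $\tO(n^{1/f})$ trials give ratio $f$ instead of $f+1$. The analysis borrows the ball-growing argument from the metric embeddings of Bourgain and Matou\v{s}ek \cite{Bourgain,Matousek}.

\subparagraph{Weighted Undirected Networks} We keep the idea of \cite{CLM} to broadcast a spanner of a graph on sampled vertices. There, the approximate distances are then extended to all vertices, and cycles are recognized from parent pointers along approximate paths. We replace this stage by a parity argument, under which any upper bound on the relevant distance is an upper bound on the girth. Random edge labels were used for a similar purpose by Izumi et al.\ \cite{IKNS}.

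\subparagraph{Directed Networks} Like \cite{MR,CLM}, we prune searches by the rule of Chechik and Lifshitz \cite{CL}. The difficulty is that some vertices belong to too many searches. In \cite{CLM} the congestion is estimated from both sides, the vertices are arranged in approximate congestion layers, and the layers are processed backwards. We run a random sample of the searches and postpone every vertex that they touch. A similar halving step appears in the choice of centers by Thorup and Zwick \cite{TZ}. We also replace the iterated random construction of the pruning sets by a greedy choice and one union bound.

\subparagraph{Lower Bounds} Here the graph is essentially that of \cite{CLM,Chang}, and the simulation is the technique of Das Sarma et al.\ \cite{DS}. Our contribution is only a shorter verification, which treats every $k$ and both settings together and cites no simulation theorem.

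\section{Preliminaries}

We use binary logarithms and simple graphs; two opposite directed edges count as a cycle. Weights $w$ are integers in $[1,W]$, where $W=n^{O(1)}$, and $W=1$ in the unweighted case. Distances are denoted by $d$. Using a BFS tree, a sum or a minimum can be computed in $O(D)$ rounds, and $m$ messages can be broadcast to everyone in $O(m+D)$ rounds \cite{Peleg}. So we may assume that all vertices know $n$, $W$ and a number in $[D,2D]$.

In our algorithms vertices \emph{report} numbers, and the output is the smallest report, or $\infty$ if there is none. A report is \emph{valid} if it is at least the weight of some cycle. All finite reports will be valid, which takes care of acyclic inputs. Otherwise, $g$ denotes the girth and $C$ is a fixed cycle of weight $g$.

The letter $c$ stands for a large constant. Sampling is always independent, and a probability above $1$ is read as $1$. A sample taken with probability $p$ misses a fixed set $Y$ with probability at most $e^{-p|Y|}$. By the Chernoff bound, a sum of independent indicators with mean $\mu$ is $O(\mu+\log n)$ w.h.p.

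\subparagraph{Searches.} A \emph{search of depth $L$} from a set of roots is BFS with weights acting as delays. It has steps $0,\dots,L$, and the roots join in step $0$. A vertex $x$ that joins in step $\ell(x)$, its \emph{depth}, sends one message to its neighbors in that step. This message \emph{offers} the depth $\ell(x)+w(x,y)$ to each out-neighbor $y$. A non-root joins in the step equal to its smallest offer, and takes a sender of that offer as its parent. The result is a shortest-path forest: every vertex within distance $L$ of the roots lies in the tree of a nearest root.

We run many searches together by staggering their starts, as in \cite{LMR}. Their number and all time parameters are polynomial in $n$, and each message has $O(\log^2 n)$ bits, including the name of its search.

\begin{lemma}\label{lem:pipe}
A collection of searches of depth $L$ can be executed in $\tO(N+L)$ rounds w.h.p.\ if either
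\begin{enumerate}[label=(\alph*)]
\item they are independent, they start at times in $\{1,\dots,N\}$, and the expected number of them that a given vertex joins at a given time is $O(\log n)$; or
\item they are fixed, each has one root, and every vertex joins at most $N$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), the Chernoff bound shows that w.h.p.\ no vertex ever joins more than $O(\log n)$ searches at once. So polylogarithmically many rounds per step suffice. Case (b) becomes case (a) when each root picks a uniformly random starting time in $\{1,\dots,N\}$.
\end{proof}

The proof only uses that a vertex transmits once, when it joins. It therefore also covers searches in which vertices ignore some offers according to a fixed rule.

\section{Unweighted Undirected Networks}

This section proves part (1) of Theorem~\ref{thm:main}. We allow weights, since this costs nothing and is useful later.

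\subsection{Overview}

Suppose that one root is closer to $C$ than all other roots by a margin of more than $g/2$. Then its tree contains all of $C$, and some edge of $C$ closes a short cycle with that tree. Such a margin is reasonably likely at any radius where the ball around $C$ grows slowly, and the ball cannot grow by more than a factor of $n^{1/f}$ for $f$ consecutive radii.

\subsection{The Estimation Procedure}

\begin{procedure}[H]\caption{Trial($p, L$)}
\DontPrintSemicolon
Every vertex becomes a root with probability $p$.\;
Run one search of depth $L$. The message of a vertex names its root, depth and parent.\;
For every edge $xy$ outside the forest whose endpoints have the same root, report $\ell(x)+w(x,y)+\ell(y)$.\;
\end{procedure}

\linespace
Each report is valid, because $xy$ and the tree path between $x$ and $y$ form a cycle of at most the reported weight.

\begin{lemma}\label{lem:trial}
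Suppose that $L\ge fg/2$, or that no distance exceeds $L$. Then for some $j\in\{1,\dots,\lceil\log n\rceil+1\}$, the call $\mathrm{Trial}(2^{-j},L)$ reports a value of at most $fg$ with probability at least $n^{-1/f}/8$.
\end{lemma}

\begin{proof}
Let $B_i=\{v : d(v,C)\le ig/2\}$. Since $|B_0|\ge1$ and $|B_f|\le n$, some $i\in\{0,\dots,f-1\}$ satisfies $|B_{i+1}|\le n^{1/f}|B_i|$. Choose $p=2^{-j}$ with $1/4<p|B_{i+1}|\le1/2$. The probability that $B_{i+1}$ contains exactly one root $s$, and that $s\in B_i$, is
\[
|B_i|\,p\,(1-p)^{|B_{i+1}|-1}\;\ge\;\frac{|B_i|}{4|B_{i+1}|}\cdot\frac12\;\ge\;\frac{n^{-1/f}}8 .
\]
Assume this happens. Every vertex of $C$ is within $ig/2+g/2$ of $s$, and is farther than that from all other roots. By the assumption on $L$, all vertices of $C$ join the tree of $s$. Some edge $xy$ of $C$ is not in this tree. Let $z$ be a vertex of $C$ nearest to $s$. The path $C-xy$ passes through $z$, so the report for $xy$ is at most
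\[
2d(s,z)+\bigl(d(z,x)+w(x,y)+d(y,z)\bigr)\;\le\; ig+g\;\le\; fg. \qedhere
\]
\end{proof}

\subsection{The Approximation Algorithm}

\begin{algorithm}[H]\caption{Ratio $f$ with depth $L$}\label{alg:und}
\DontPrintSemicolon
\For{\upshape $t\gets1$ \KwTo $N=\lceil cn^{1/f}\log n\rceil$}{
At time $t$, start a new $\mathrm{Trial}(2^{-j},L)$ for each $j\in\{1,\dots,\lceil\log n\rceil+1\}$.\;}
\end{algorithm}

\subparagraph{Correctness.} If $L$ is as in Lemma~\ref{lem:trial}, then all $N$ trials with the right $j$ fail with probability at most $e^{-c\log n/8}$. So w.h.p.\ the output lies in $[g,fg]$.

\subparagraph{Complexity.} Fix a vertex $v$, a time $\tau$ and an index $j$. The depth of $v$ has the same distribution in all trials with index $j$. Hence the expected number of them that $v$ joins at time $\tau$ is $\sum_t\Pr[\ell(v)=\tau-t]\le1$. There are $O(\log n)$ indices, so by Lemma~\ref{lem:pipe}(a) the trials take $\tO(n^{1/f}+L)$ rounds. Collecting the minimum takes $O(D)$ more. In an unweighted network we take $L\in[D,2D]$, and part (1) is proved.

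\section{Weighted Undirected Networks}

We turn to part (2).

\subsection{Overview}

Following \cite{MR,CLM}, we fix a threshold $h$ and call $C$ \emph{short} if it has at most $h$ edges, and \emph{long} otherwise. A short cycle is found by Algorithm~\ref{alg:und} after the weights are rounded. A long cycle contains sampled vertices. In a random double cover it opens, with probability $1/2$, into a path between the two copies of a sampled vertex. It is then enough to approximate the distances among the copies of the sample.

\subsection{Multi-Source Distance Approximation}\label{sec:skel}

We start with standard rounding and sampling (see \cite{Nan}), which apply to directed graphs as well. Given $h\le n$ and $\eps\in(0,1]$, put $L=\lceil3h/\eps\rceil$. A \emph{scale} is a power of two $\lambda\in[1,W]$, and $G_\lambda$ is $G$ with the weights $w_\lambda=\lceil w/\lambda\rceil$. Depths and reports obtained in $G_\lambda$ are \emph{rescaled}, that is, multiplied by $\lambda$. As $\lambda w_\lambda\ge w$, valid reports stay valid.

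\begin{lemma}\label{lem:scale}
For every path or cycle $P$ with at most $h$ edges, some scale satisfies $w_\lambda(P)\le L$ and $\lambda w_\lambda(P)\le(1+\eps)w(P)$.
\end{lemma}

\begin{proof}
If $w(P)\le h/\eps$, take $\lambda=1$. Otherwise take the scale with $\eps w(P)/(2h)<\lambda\le\eps w(P)/h$. Both bounds follow from $w_\lambda(P)\le w(P)/\lambda+h$.
\end{proof}

To build the \emph{skeleton} on a vertex set $S$, run a search of depth $L$ from each $s\in S$ in each $G_\lambda$. If a search from $s$ reaches $t\in S\setminus\{s\}$, then $t$ records an edge $(s,t)$ whose weight is the least rescaled depth of $t$ in these searches. This takes $\tO(|S|+L)$ rounds by Lemma~\ref{lem:pipe}(b). The weight of $(s,t)$ is at least $d(s,t)$. By Lemma~\ref{lem:scale}, every $s$--$t$ path $P$ with at most $h$ edges yields an edge $(s,t)$ of weight at most $(1+\eps)w(P)$.

From now on $S$ is sampled from $V$ with probability $c\log n/h$. W.h.p.\ $|S|=\tO(n/h)$ and, if $C$ is long, $S$ meets every run of $h$ consecutive vertices of $C$. In that case
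\begin{equation}\label{eq:cut}
\text{$S$ cuts $C$ into two or more paths, each with at most $h$ edges.}
\end{equation}

Next we sparsify an undirected skeleton. An edge set $F$ \emph{covers} an edge $xy$ if $d_F(x,y)$ is at most $2k-1$ times the weight of $xy$. We use the greedy spanner bound \cite{ADDJS}: every set of weighted undirected edges on $\sigma$ vertices is covered by a subset of size at most $b=\lceil2\sigma^{1+1/k}\rceil$. The next lemma is known (see \cite{CLM}). We include a proof by sampling and filtering, in the style of \cite{Clarkson,FKN}.

\begin{lemma}\label{lem:span}
Let $K$ be a weighted undirected graph on $\sigma\le2n$ vertices, each edge of which is held by one vertex of the network. W.h.p., in $\tO(\sigma^{1+1/k}+D)$ rounds everyone learns a set $F\subseteq E(K)$ that covers $E(K)$.
\end{lemma}

\begin{proof}
Start with $F=\emptyset$. For $j=\lceil2\log\sigma\rceil,\dots,1,0$, sample each uncovered edge with probability $cb\log n/2^j$, broadcast the sample $X$, and add it to $F$. We show by induction that the set $Y$ of uncovered edges has size at most $2^j$ before iteration $j$, and size less than $2^{j-1}$ after it. It follows that each sample has size $\tO(b)$ and that nothing is left uncovered.

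Consider $Y$ before iteration $j$. For a set $R$ of at most $b$ edges of $K$, let $Y_R$ be the part of $Y$ that $R$ does not cover. There are $n^{O(b)}$ choices of $R$, so w.h.p.\ $X$ meets every $Y_R$ of size at least $2^{j-1}$. Now take $R\subseteq X$ of size at most $b$ that covers $X$. Then $X$ misses $Y_R$, so $|Y_R|<2^{j-1}$. Every edge that remains uncovered lies in $Y_R$.
\end{proof}

\subsection{The Approximation Algorithm}

Give each edge $xy$ a bit $\pi(xy)$. The \emph{double cover} $G^\pi$ has vertices $v^0,v^1$ for each $v\in V$. For each edge $xy$ and each $\beta\in\{0,1\}$, it has an edge of weight $w(x,y)$ between $x^\beta$ and $y^{\beta\oplus\pi(xy)}$. A round in $G^\pi$ is simulated by two rounds in $G$, and broadcasts are done in $G$ itself.

\linespace
\begin{algorithm}[H]\caption{Weighted undirected networks}
\DontPrintSemicolon
Set $h=\lceil n^{(k+1)/(2k+1)}\rceil$ and $\eps=1/\log n$, and sample $S$.\;
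Run Algorithm~\ref{alg:und} with $f=2$ and depth $L$ on every $G_\lambda$, and rescale its reports.\;
\For{\upshape $\lceil c\log n\rceil$ independent uniformly random labelings $\pi$}{
Build the skeleton $K$ of $G^\pi$ on $\{s^0,s^1: s\in S\}$, and apply Lemma~\ref{lem:span} to it.\;
Report $\min_{s\in S}d_F(s^0,s^1)$.\;}
\end{algorithm}

\subparagraph{Correctness.} A path from $s^0$ to $s^1$ in $G^\pi$ projects to a closed walk in $G$ whose bits have odd sum. The edges that this walk uses an odd number of times form a nonempty graph with even degrees, which contains a cycle. Distances in $F$ are at least those in $G^\pi$, so all reports are valid.

If $C$ is short, take the scale that Lemma~\ref{lem:scale} gives for $C$. The girth of $G_\lambda$ is at most $w_\lambda(C)\le L$, so w.h.p.\ Algorithm~\ref{alg:und} yields a rescaled report of at most $2(1+\eps)g$. If $C$ is long, then w.h.p.\ its bits have odd sum under one of the labelings. For $s\in S\cap V(C)$, the cycle then lifts to a path of weight $g$ from $s^0$ to $s^1$. By \eqref{eq:cut}, $d_K(s^0,s^1)\le(1+\eps)g$, and hence $d_F(s^0,s^1)\le(2k-1)(1+\eps)g$. In both cases the ratio is at most $2k-1+o(1)$.

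\subparagraph{Complexity.} The total is $\tO(\sqrt n+L+(n/h)^{1+1/k}+D)=\tO(h+D)$ rounds, which proves part (2).

\section{Directed Networks}

We now prove part (3). Let $h=\lceil n^{2/3}\rceil$, and let $L$ be as in Section~\ref{sec:skel}, with $\eps=1$ in the unweighted case.

\subsection{Overview}

Long cycles appear in the skeleton. For a short cycle, it suffices to complete one pruned search from a vertex of $C$, and each pruned search has at most $h$ vertices. Given a set $U$ of roots, we run a $1/(2h)$ fraction of their searches. These touch at most $|U|/2$ vertices in expectation, including every vertex that would be congested. We then run the other searches while avoiding the touched vertices. Either this finds $C$, or $C$ contains a touched vertex and we repeat with the touched vertices as roots.

\subsection{Long Cycles}

Build the skeleton on $S$, broadcast it, and report its girth. This takes $\tO(L+|S|^2+D)=\tO(h+D)$ rounds. A directed cycle of the skeleton gives a nonempty closed directed walk in $G$ of no greater weight, so the report is valid. If $C$ is long, the report is at most $(1+\eps)g$ by \eqref{eq:cut}. In the unweighted case the only scale is $1$ and the skeleton weights are exact distances, so the report is then $g$.

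\subsection{Short Cycles}

Here and in the analysis, weights are arbitrary, and we seek a report of at most $2g$ whenever $g\le L$. Every search has a single root, which reports each offer made to it. Such an offer is the weight of a cycle through the root.

Let $\rho(x,y)=\min\{d(x,y),2L+1\}$, and note that $\rho$ obeys the triangle inequality. Sample $A\subseteq V$ with probability $c\log^2n/h$. Search to depth $2L$ from every $t\in A$, both in $G$ and with all edges reversed, so that each vertex $y$ learns $\rho(t,y)$ and $\rho(y,t)$. Then broadcast $\rho$ on $A\times A$. As $|A|=\tO(n^{1/3})$ w.h.p., this takes $\tO(h+L+D)$ rounds.

Following \cite{CL}, say that $t$ \emph{eliminates $y$ for $v$} if
\[
2\rho(v,t)+\rho(t,y)\le2\rho(v,y)+\rho(y,t).
\]
The next claim is a sample-compression argument in the sense of \cite{LW}.

\begin{claim}\label{clm:R}
Each vertex $v$ can locally find a set $R(v)\subseteq A$ of size at most $1+\log n$ such that, w.h.p., fewer than $h$ vertices escape elimination for $v$ by the members of $R(v)$.
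\end{claim}

\begin{proof}
Every vertex eliminates itself, and of any two vertices one eliminates the other. By averaging, every nonempty set has a member that eliminates at least half of it. Since $v$ knows the relation on $A$, it can greedily choose at most $1+\log n$ members of $A$ that together eliminate all of $A$. Let these form $R(v)$.

There are $n^{O(\log n)}$ pairs $(v,R)$ with $R\subseteq V$ and $|R|\le1+\log n$. Each pair determines a set of escaping vertices, which does not depend on $A$. W.h.p.\ $A$ meets every such set of size at least $h$. But $A$ misses the set determined by $(v,R(v))$.
\end{proof}

The \emph{pruned search} from $v$ has depth $L$, and its messages carry the pairs $(t,\rho(v,t))$ for $t\in R(v)$. A vertex $y\ne v$ ignores an offer $\ell$ if
\begin{equation}\label{eq:prune}
2\rho(v,t)+\rho(t,y)\le2\ell+\rho(y,t)\qquad\text{for some }t\in R(v).
\end{equation}
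Every offer is at least $\rho(v,y)$, so eliminated non-roots never join. We condition on the event of Claim~\ref{clm:R}; then every pruned search has at most $h$ vertices.

We also run pruned searches in subgraphs, with $\rho$ and $R(v)$ unchanged. Call a path from $v$ \emph{admissible} if its weight is at most $L$ and none of its later vertices would ignore the weight of the prefix ending there. A vertex that does not ignore an offer does not ignore a smaller one either. So, by induction along an admissible path, each of its vertices joins at a depth no greater than its prefix weight. Conversely, all tree paths are admissible. In particular, \emph{deleting vertices from the graph can only shrink a pruned search}.

\linespace
\begin{algorithm}[H]\caption{Short directed cycles}\label{alg:dir}
\DontPrintSemicolon
Sample $A$, run its searches, and compute the sets $R(v)$. Set $U_0=V$ and $I=\lceil c\log n\rceil$.\;
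\For{$i\gets0$ \KwTo $I-1$}{
Sample $T_i\subseteq U_i$ with probability $1/(2h)$, and run the pruned searches from $T_i$ in $G$.\label{ln:probe}\;
Let $U_{i+1}$ be the set of vertices that joined at least one of them.\;
Run the pruned searches from $U_i\setminus U_{i+1}$ in $G-U_{i+1}$.\label{ln:main}\;}
\end{algorithm}

\subsection{Analysis}

Assume $g\le L$. If a vertex of $A$ lies on a cycle of weight at most $2g$, its own search reports at most $2g$, and we are done. The other case is handled by the calculation of \cite{CL}, which we reproduce.

\begin{claim}\label{clm:survive}
Suppose that no vertex of $A$ lies on a cycle of weight at most $2g$. Then the pruned search from any $v\in V(C)$, in any subgraph containing $C$, reports $g$.
\end{claim}

\begin{proof}
It suffices to show that the path along $C$ from $v$ to its predecessor is admissible. Let $y\neq v$ lie on it, with prefix weight $\ell$, so that $\rho(y,v)\le g-\ell$. Suppose that \eqref{eq:prune} holds for $t$. Substituting $\rho(y,t)\le g-\ell+\rho(v,t)$ gives $\rho(v,t)+\rho(t,y)\le g+\ell$, and therefore
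\[
\rho(v,t)+\rho(t,v)\le\rho(v,t)+\rho(t,y)+\rho(y,v)\le2g\le2L .
\]
Thus both terms on the left are true distances. Also $t\ne v$, since $A$ avoids $C$. So $t\in A$ lies on a cycle of weight at most $2g$, a contradiction.
\end{proof}

\subparagraph{Correctness.} Since $|U_{i+1}|\le h|T_i|$, we have $\mathbb E|U_{i+1}|\le\mathbb E|U_i|/2$. Hence $\Pr[U_I\ne\emptyset]\le n2^{-I}$, and w.h.p.\ $U_I$ is empty. Let $i<I$ be the last index for which $U_i$ meets $C$. Then $C$ lies in $G-U_{i+1}$, and line~\ref{ln:main} searches from one of its vertices. Claim~\ref{clm:survive} applies to that search.

\subparagraph{Complexity.} W.h.p.\ line~\ref{ln:probe} runs only $\tO(n/h)$ searches. For line~\ref{ln:main}, fix $U_i$ and a vertex $y$, and consider the roots in $U_i$ whose pruned searches in $G$ contain $y$. If there are more than $ch\log n$ of them, then w.h.p.\ one is in $T_i$, and $y$ is deleted. Deletions only shrink the searches, so every remaining vertex joins at most $ch\log n$ of them. By Lemma~\ref{lem:pipe}(b), Algorithm~\ref{alg:dir} takes $\tO(h+L+D)$ rounds.

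In an unweighted network a short cycle has $g\le h\le L$. Together with the report for long cycles, we get ratio $2$ in $\tO(n^{2/3}+D)$ rounds.

\subsection{Extension to Weighted Networks}

Long cycles are already covered. Run Algorithm~\ref{alg:dir} on every $G_\lambda$ and rescale its reports. If $C$ is short, the scale from Lemma~\ref{lem:scale} gives a report of at most $2\lambda w_\lambda(C)\le2(1+\eps)g$. There are $O(\log n)$ scales, and halving $\eps$ completes part (3).

\section{Lower Bounds}

It remains to prove part (4). The proof applies to all algorithms that err with probability at most $1/3$.

\paragraph{Two-Party Communication.} Suppose Alice and Bob hold subsets $E_A$ and $E_B$ of an $m$-element set. Deciding whether they intersect, with error at most $1/3$, takes $\Omega(m)$ bits of communication, even with public coins \cite{KS,Razborov}.

\subsection{The Lower Bound Construction}

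Let $q=\lfloor n^{k/(2k-1)}\rfloor$ and $a=\lfloor n/q\rfloor-1$. Take a bipartite graph $H$ on $a$ vertices, with sides $X$ and $Y$, girth at least $2k$ and $m=\Omega(a^{k/(k-1)})=\Omega(q)$ edges. For $E_A,E_B\subseteq E(H)$ we build a network with columns $0,\dots,q-1$. Column $i$ contains a copy $v_i$ of each $v\in V(H)$, and a \emph{hub} $t_i$. There are three kinds of edges.
\begin{itemize}
\item \emph{Pipes:} $y_0\to\dots\to y_{q-1}$ for $y\in Y$, and $x_{q-1}\to\dots\to x_0$ for $x\in X$.
\item \emph{Input edges:} $x_0\to y_0$ for $xy\in E_A$, and $y_{q-1}\to x_{q-1}$ for $xy\in E_B$, where $x\in X$ and $y\in Y$.
\item \emph{Hub edges:} $v_i\to t_i$ for all $v$ and $i$, and $t_i\to t_{i-2^j}$ for $i>0$, where $2^j$ is the largest power of two dividing $i$.
\end{itemize}
Add leaves pointing to $t_0$, in column $0$, until there are $n$ vertices. For the weighted undirected version, forget the directions and give the three kinds of edges the weights $1$, $q^2$ and $2kq^2$, respectively. The edges of the added leaves count as hub edges.

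An edge between hubs clears the lowest one-bit of the index, so $D=O(\log n)$. For each $j$, the edges between hubs at index distance $2^j$ span disjoint intervals. Hence only $O(\log n)$ edges jump over any given column.

\begin{claim}\label{clm:gap}
If $E_A$ and $E_B$ intersect, the directed girth is at most $2q$ and the weighted girth is at most $2q^2+2q$. Otherwise they are at least $2kq$ and $2kq^2$, respectively.
\end{claim}

\begin{proof}
A common element gives a cycle made of two input edges and two pipes. Now let the sets be disjoint. No directed cycle visits a hub, and an undirected cycle through a hub weighs at least $2kq^2$. Any other cycle uses an input edge, because the pipes are disjoint paths. Contracting the pipes turns it into a nonempty closed walk in $H$, which repeats no edge since $E_A\cap E_B=\emptyset$. So it has at least $2k$ input edges. Each of them weighs $q^2$ in the weighted version, and is followed by a whole pipe of $q-1$ edges in the directed version.
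\end{proof}

\subsection{The Simulation}

\begin{lemma}\label{lem:sim}
If an algorithm runs for $r\le q/2-1$ rounds on this network, then Alice can learn the output of $t_0$ with public coins and $O(r\log^2n)$ bits of communication.
\end{lemma}

\begin{proof}
The public coins supply the random bits of all vertices. We maintain that after $i$ rounds Alice knows the states of the vertices in columns $\le q-2-i$, and Bob knows those in columns $\ge i+1$. This holds for $i=0$, since only column $0$ depends on $E_A$ and only column $q-1$ depends on $E_B$.

To advance from $i<r$, Alice needs the messages entering columns $\le q-3-i$. She can compute those sent from columns $\le q-2-i$. Any other such message jumps over column $q-2-i$, so there are $O(\log n)$ of them. They are sent from columns $\ge q-1-i\ge i+1$, so Bob can compute them and pass them to her. Bob advances symmetrically. After $r$ rounds Alice still knows column $0$.
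\end{proof}

An algorithm that expects an estimate of $D$ can first compute one in $O(\log n)$ rounds, so we may assume that none is given. For large $n$, Claim~\ref{clm:gap} shows that a $(k-\eps)$-approximation decides whether $E_A$ and $E_B$ intersect, in either version of the network. By Lemma~\ref{lem:sim}, its number of rounds satisfies $r>q/2-1$ or $r\log^2n=\Omega(m)$. In both cases $r=\Omega(n^{k/(2k-1)}/\log^2n)$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
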